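\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{defnote}[theorem]{Definition-Notation}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\age}{age}

\title{Monomial smoothings of relative stable maps to stacky curves}
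\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without log geometry, of the theorem of Ascher and Bejleri on smoothing genus $0$ twisted stable maps to a stacky curve with prescribed tangencies. Near each contracted tree the smoothing is given by one Laurent monomial. The same construction determines when all nodes of the source can be smoothed, which corrects and extends their statement for weighted projective lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $h\colon C\to\bP^1$ be a cover by a smooth rational curve, with fiber $\sum d_ip_i$ over a point $x$. Marking the $p_i$ makes $h$ a pointed stable map. When some of the $p_i$ collide, the limit acquires a tree of rational curves contracted to $x$.

\begin{question}
Which stable maps arise as such limits, and what happens when $\bP^1$ is replaced by a stacky curve?
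\end{question}

The answer compares the markings on each tree with the number of sheets that meet it.

\begin{definition}
Let $h\colon C\to X$ be a stable map of positive degree to a smooth curve. A \textbf{cluster} over $x\in X$ is a connected component $Z$ of $h^{-1}(x)$, with its reduced structure. Its \textbf{local degree} is
\[
e(Z)=\sum_B\ \sum_{q\in B\cap Z}e_q(h|_B),
\]
where $B$ runs over the non-contracted components of $C$ and $e_q$ is the ramification index. We call $h$ \textbf{relative to $x$ with tangency $(d_i)$} at the markings $(p_i)$ if all $p_i$ map to $x$ and
\begin{equation}\tag{$*$}\label{star}
\sum_{p_i\in Z}d_i=e(Z)\qquad\text{for every cluster $Z$ over $x$.}
\end{equation}
\end{definition}

Since $e(Z)>0$, an isolated point of $h^{-1}(x)$ must then be some $p_i$, with ramification index $d_i$. These are therefore the conditions of \cite[Remark 1.7]{Gat} and \cite[Definition 1.1]{AB}.

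Gathmann \cite[Proposition 1.14]{Gat}, using work of Vakil \cite{Vak}, proved that they characterize the limits when the target is $\bP^1$. Ascher and Bejleri \cite{AB} took up the question for the stack $\cK_{0,n}(\cX,d)$ of twisted stable maps \cite{AV} to a stacky curve $\cX$. Their basic case is a weighted projective line, such as $\overline{\cM}_{1,1}=\cP(4,6)$.

\begin{theorem}[{\cite[Theorem 1.2]{AB}}]\label{thm:wpl}
Let $x\in\cP(a,b)$ be different from $[0:1]$ and $[1:0]$, and let $d_1,\dots,d_n$ be positive integers. An $n$-pointed genus $0$ twisted stable map to $\cP(a,b)$ whose coarse map is relative to $x$ with tangency $(d_i)$ is a limit of such maps with smooth source.
\end{theorem}

For the general statement, let $\cX$ be a smooth proper Deligne--Mumford curve with coarse space $\tau\colon\cX\to X\cong\bP^1$. Its generic stabilizer is arbitrary. Fix $d\ge1$ and distinct points $x_1,\dots,x_r$ over which $\tau$ is \'etale. For each $j$, fix positive integers $\Gamma_j=(d_{j1},\dots,d_{jn_j})$ with sum $d$.\footnote{In \cite{AB}, $d$ is printed as a sum over $j$ as well. Adding \eqref{star} over the clusters of one fiber shows that each $\Gamma_j$ must by itself sum to the degree of the coarse map.} Our curves carry corresponding markings $p_{ji}$, and $n_0\ge0$ further markings which we call \textbf{free}. Any marking may be stacky. Write $\Gamma$ for these data and $n=n_0+\dots+n_r$. The coarse map of $f\colon\cC\to\cX$ is always denoted by $h\colon C\to X$.

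\begin{defnote}
We consider three loci in $\cK_{0,n}(\cX,d)$.
\begin{enumerate}
\item $\cK_\Gamma(\cX)$ consists of the maps for which $h$ is relative to $x_j$ with tangency $\Gamma_j$ for every $j$.
\item $\cN_\Gamma(\cX)$ is the locally closed locus where $h^{-1}(x_j)$ is the divisor $\sum_i d_{ji}p_{ji}$ for every $j$. Equivalently, $h$ sends $p_{ji}$ to $x_j$ with ramification index $d_{ji}$, and $\cC$ is smooth near each $f^{-1}(x_j)$.
\item $\cM_\Gamma(\cX)\subset\cN_\Gamma(\cX)$ is the open locus where $\cC$ is smooth.
\end{enumerate}
A bar denotes closure in $\cK_{0,n}(\cX,d)$.
\end{defnote}

Our purpose is to give a short proof of the main theorem of \cite{AB}.

\begin{theorem}[{\cite[Theorem 1.5]{AB}}]\label{thm:main}
For all $\cX$ and $\Gamma$, we have $\overline{\cN}_\Gamma(\cX)=\cK_\Gamma(\cX)$. In particular, $\cK_\Gamma(\cX)$ is closed.
\end{theorem}

The same proof describes $\overline{\cM}_\Gamma(\cX)$. Let $\rho_x$ be the ramification index of $\tau$ over $x$. Give each marking a \textbf{weight}: $d_p=d_{ji}$ if $p=p_{ji}$, and
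\[
d_p=\rho_{h(p)}\cdot\age_p(f^*T_\cX)\in\{0,\dots,\rho_{h(p)}-1\}\qquad\text{if $p$ is free.}
\]
Ages are recalled in Section~\ref{sec:nec}. A free marking has weight $0$ if its stabilizer is trivial or if $\tau$ is \'etale over its image.

\begin{theorem}\label{thm:smooth}
For all $\cX$ and $\Gamma$, a map $f\in\cK_\Gamma(\cX)$ lies in $\overline{\cM}_\Gamma(\cX)$ if and only if every cluster $Z$, over every point of $X$, satisfies
\begin{equation}\tag{$**$}\label{ineq}
\sum_{p\in Z}d_p\le e(Z).
\end{equation}
This condition holds whenever the free markings have weight $0$.
\end{theorem}

For $\cX=\cP(a,b)$, the equality $\overline{\cM}_\Gamma(\cX)=\cK_\Gamma(\cX)$ is asserted in \cite[Theorem 1.7]{AB} with no condition on the free markings. Example~\ref{ex} shows that a condition is needed. Theorem~\ref{thm:smooth} gives the exact one, and it removes the restriction on $\cX$.

The idea is clearest when a cluster $Z$ over $x=0$ is an ordinary line with coordinate $z$, markings at $z=\alpha_i$ and nodes at $z=\beta_q$. Open the nodes by $(z-\beta_q)y_q=\lambda_qt^{N/e_q}$, and consider
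\[
t^N\prod_i(z-\alpha_i)^{d_i}\prod_q(z-\beta_q)^{-e_q}.
\]
By \eqref{star}, this function has no zero or pole at $z=\infty$. At $t=0$ it vanishes on $Z$, and it vanishes to order $e_q$ on the other branch at $q$. For suitable $\lambda_q$, it thus deforms $h$ near $Z$ up to a unit. Section~\ref{sec:local} writes this monomial on an arbitrary twisted tree. Section~\ref{sec:glue} glues it to the constant deformation of the rest of the map, along Zariski open sets on which $f$ is \'etale.

These two steps replace the reduction to combs, the contraction of a surface, the construction of log structures, the analysis of log cotangent complexes and the induction on $r$ in \cite{AB}. We use no result of \cite{AB}, and we do not assume Gathmann's theorem.

Several of the ideas have earlier sources. The principle that a map to a curve deforms independently near its critical loci is found in \cite[Proposition 4.3]{Vak}, and it is central to \cite[Proposition 4.4]{AB}. Section~\ref{sec:glue} is an elementary form of it. Node parameters $t^{N/e_q}$ come from admissible covers \cite{HM} and also occur in \cite[Proposition 2.7]{AB}. Our exponents solve the balancing equations of \cite{GS}, and the reading of ages as contact orders is Cadman's \cite{Cad}. The closest precedent for Section~\ref{sec:local} is due to Abramovich, Cadman and Wise \cite[Section 4.2]{ACW}. They smooth a genus $0$ twisted curve with a line bundle and a section by induction on the number of nodes, for bundles of small degree on all subcurves. See \cite{Cru} for that problem in higher genus.

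\subsection{Application to elliptic surfaces}
The motivating target in \cite{AB} is $\overline{\cM}_{1,1}$, relative to $j=\infty$. Here $\rho=3$ at $j=0$, $\rho=2$ at $j=1728$, and $\rho=1$ elsewhere. By Theorem~\ref{thm:smooth}, the conditions over $\infty$ suffice for smoothability when no stacky marking lies over $0$ or $1728$. In general one must also impose \eqref{ineq} on the isotrivial trees with these two $j$-invariants.

\medskip
The ground field $k$ is algebraically closed of characteristic $0$. We argue with $k$-points, since other points are handled by enlarging $k$. We put $R=k[[t]]$ and $R_l=R/(t^{l+1})$, and we write $\eta$ for the generic point of $\Spec R$.

\section{Twisted stable maps and the necessary conditions}\label{sec:nec}

\subsection{Twisted curves}
As in \cite{AB}, twisted curves are balanced and twisted stable maps are representable. Local coordinates and local rings on a stack are taken in \'etale charts. We use four standard facts.
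\begin{enumerate}
\item[(F1)] $\cK_{0,n}(\cX,d)$ is a proper Deligne--Mumford stack \cite[Theorem 1.4.1]{AV}. By lifting to an \'etale chart, a compatible system of $R_l$-points comes from an $R$-point.
\item[(F2)] A marked twisted curve has a deformation over $k[[t_\nu]]$, with one variable for each node $\nu$, whose local form at $\nu$ is $[\{wy=t_\nu\}/\mu_m]$. See \cite[Section 3]{ACV} or \cite[Section 1]{Ols}.
\item[(F3)] Pushforward to the coarse space is exact on quasi-coherent sheaves \cite[Lemma 2.3.4]{AV}. A line bundle descends to the coarse space if all stabilizers act trivially on its fibers \cite[Theorem 10.3]{Alp}.
\item[(F4)] A lift through an \'etale morphism of Deligne--Mumford stacks, representable or not, extends over a nilpotent thickening of the source, uniquely up to unique isomorphism.
\end{enumerate}

On a twisted curve, a smooth point $p$ with stabilizer of order $m_p$ is regarded as a reduced divisor, of degree $1/m_p$. The \textbf{age} of a line bundle $M$ at $p$ is $c/m_p$, where $c\ge0$ is the least integer such that the stabilizer acts trivially on the fiber of $M(-cp)$.

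For $x\in X$, let $\bx\subset\cX$ be the reduced divisor over $x$, so that $\tau^*x=\rho_x\bx$. Both $T_\cX$ and $\cO(\bx)$ restrict to the normal bundle on $\bx$. Hence, for $f\in\cK_\Gamma(\cX)$ and any marking $p$ over $x$, the number $c_p=m_pd_p/\rho_x$ is a non-negative integer, and
\begin{equation}\label{eq:char}
\text{the stabilizer of $p$ acts trivially on the fiber of } f^*\cO(\bx)\otimes\cO(-c_pp).
\end{equation}
For free $p$ this is the definition of age. For $p=p_{ji}$ we have $\rho_x=1$, and both factors come from the coarse curve.

\subsection{Necessity}
We first illustrate the role of \eqref{ineq}.

\begin{example}\label{ex}
Let $\cX=\cP(1,2)$, whose only stacky point is $\bx=B\mu_2$. For an elliptic curve $A$, the quotient $Z=[A/\pm1]$ is a genus $0$ twisted curve with four stacky points. The torsor $A\to Z$ defines a representable map $Z\to\bx$. Glue one of the four points to $\bx\subset\cX$, and let $f\colon\cX\cup Z\to\cX$ be the identity on $\cX$ and this map on $Z$. Take the other three stacky points as free markings, and mark an ordinary point $x_1\in\cX$ with $\Gamma_1=(1)$. Then $f$ is stable of degree $1$, and $f\in\cK_\Gamma(\cX)$.

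In a smoothing, the three free markings would keep their stabilizers. By representability they would all map to $\bx$. This is impossible, because the coarse map would be an isomorphism. So $f\notin\overline{\cM}_\Gamma(\cX)$, contrary to the unrestricted statements of \cite[Theorems 1.7 and 5.6]{AB}. Here \eqref{ineq} would read $3\le1$.
\end{example}

The necessary conditions follow from conservation of number, as in \cite[Section 1]{Gat}.

\begin{proposition}\label{prop:nec}
We have $\overline{\cN}_\Gamma(\cX)\subset\cK_\Gamma(\cX)$. Moreover, every cluster of a map in $\overline{\cM}_\Gamma(\cX)$ satisfies \eqref{ineq}.
\end{proposition}

\begin{proof}
Write the given map $f$ as the closed fiber of a family $f_R$ over $R$ with $f_\eta\in\cN_\Gamma(\cX)$, respectively $f_\eta\in\cM_\Gamma(\cX)$. Let $Z$ be a cluster over a point $x$ such that $h_\eta^{-1}(x)$ is finite. The Cartier divisor $h_R^*x$ is proper over the complete ring $R$, so it has an open and closed part $P$ whose closed fiber has support $Z$. The bundle $\cO(P)$ agrees with $h_R^*\cO(x)$ near $Z$, so it has degree $0$ on each component in $Z$. Its degrees on the other components add up to $e(Z)$. Since degree is constant in families,
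\begin{equation}\label{eq:number}
e(Z)=\deg P_\eta.
\end{equation}
For $x=x_j$, the $p_{ji}$ map to $x_j$ by continuity, and $P_\eta=\sum_{p_{ji}\in Z}d_{ji}p_{ji}$. This proves \eqref{star}. It also proves \eqref{ineq} over $x_j$, where free markings have weight $0$.

Now let $f_\eta\in\cM_\Gamma(\cX)$, and let $x$ be any other point. Then \eqref{eq:number} applies, and the markings in $Z$ are free. Let $p$ be one with $d_p>0$. Ages are constant in families, so $h_\eta(p)$ is one of the finitely many branch points of $\tau$. It specializes to $x$, and so it equals $x$. By the minimality in the definition of age, $f_\eta^*\bx$ has multiplicity at least $c_p$ at $p$. Thus $P_\eta$ has multiplicity at least $\rho_xc_p/m_p=d_p$ there, and \eqref{eq:number} gives \eqref{ineq}.
\end{proof}

\section{Smoothing near a contracted tree}\label{sec:local}

Fix $f\in\cK_\Gamma(\cX)$, and regard clusters as reduced closed substacks of $\cC$. Call a cluster \textbf{singular} if it contains a node of $\cC$. There are finitely many of these, and each is either a single node or a tree of contracted components.

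Let $Z$ be a singular cluster over $x$. Put $\rho=\rho_x$ and $L=f^*\cO(\bx)$, and let $s$ be the canonical section of $L$. Choose an affine coordinate $\xi$ on $X$ centered at $x$. Let $\cV\subset\cX$ be the complement of $\xi=\infty$ and of the branch points of $\tau$ other than $x$.

Choose an open neighborhood $\cU\subset f^{-1}(\cV)$ of $Z$ such that $\cU\setminus Z$ is \'etale over $\cX$ and contains no marking, no node and no point over $x$. We obtain it by deleting the components disjoint from $Z$ and finitely many further points. Note that $\cU\setminus Z$ is a scheme.

\begin{definition}
A \textbf{local smoothing at $Z$} consists of
\begin{enumerate}
\item a deformation $\cC_R$ of the marked curve $\cC$ over $R$, with smooth generic fiber, and
\item compatible extensions $(L_l,s_l)$ of $(L,s)|_\cU$ to the open substacks $\cU_l\subset\cC_R\otimes R_l$ that have the same points as $\cU$.
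\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:local}
Suppose that $Z$ is a tree satisfying \eqref{ineq}. Then there is a local smoothing at $Z$ with the following property. In the completed local ring at each point of $Z$, with $t$ inverted, the deformed section has divisor
\[
c_o\,o+\sum_{p\in Z}c_p\,p,\qquad\text{where}\quad c_o=\frac1\rho\Big(e(Z)-\sum_{p\in Z}d_p\Big).
\]
Here $o$ is an auxiliary section through a point of $Z$ that is neither a node nor a marking.
\end{proposition}

\begin{proof}
Pick such a point $o$, and treat it as an extra marking. Let $\cC_S$ be the deformation over $S=\Spec k[[t_\nu]]$ given by (F2).

Each node $\nu\in Z$ cuts $\cC$ into a \emph{near} side, containing $o$, and a \emph{far} side. In the equation $wy=t_\nu$, let $w$ be the coordinate along the near branch. The divisor $t_\nu=0$ on $\cC_S$ is accordingly the sum of a near and a far Cartier divisor. Let $\Delta_\nu$ be the far one. Its local equation is $1$ on the near side, $w$ at $\nu$, and $t_\nu$ on the far side. The sum of the two divisors is principal. Therefore $\cO(\Delta_\nu)$ restricts to $\cO(\nu)$ on the near component through $\nu$, to $\cO(-\nu)$ on the far component through $\nu$, and to $\cO$ on every other component.

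Call a node of $\cC$ in $Z$ \emph{inner} if both branches lie in $Z$, and \emph{outer} otherwise. For an outer node $q$, let $B_q$ be the far component of $\cU$ through $q$, and let $e_q$ be the ramification index of $h$ on it at $q$. The section $s|_{B_q}$ has divisor $c_qq$, where $c_q=m_qe_q/\rho>0$.

\smallskip
\emph{Step 1: the exponents.} We claim that there are integers $c_o$ and $c_\nu$, for $\nu$ inner, such that
\begin{equation}\label{eq:D}
L|_\cU\cong\cO(D)|_\cU,\qquad\text{where}\quad D=c_o\,o+\sum_{p\in Z}c_p\,p-\sum_{\nu\in Z}c_\nu\Delta_\nu .
\end{equation}
The last sum includes the outer nodes. Put $M=L\otimes\cO(-D)|_\cU$. It is trivial on each $B_q$, whatever the unknown integers are.

We now work inward toward $o$. Let $E$ be a component of $Z$ such that $M$ has been made trivial on all components beyond $E$. Let $\nu$ be the node of $E$ leading toward $o$, or $\nu=o$ if $o\in E$. Away from $\nu$, all stabilizers act trivially on $M|_E$. At markings this is \eqref{eq:char}, and at nodes it holds because $M$ is trivial on the adjacent component. Since $E$ has coarse space $\bP^1$, (F3) shows that $M|_E$ is a power of $\cO(\nu)$. So one value of $c_\nu$ makes $M|_E$ trivial, and this choice does not affect the components beyond $E$.

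In the end $M$ is trivial on every component. It then descends to the coarse curve, where it is trivial because the dual graph is a tree. This proves \eqref{eq:D}, and we fix such an isomorphism. Taking degrees on $Z$, where inner nodes contribute nothing, gives
\[
0=c_o+\sum_p \frac{c_p}{m_p}-\sum_q\frac{c_q}{m_q}=c_o+\frac1\rho\Big(\sum_p d_p-e(Z)\Big).
\]
So $c_o$ has the stated value, and $c_o\ge0$ by \eqref{ineq}.

\smallskip
\emph{Step 2: the monomial.} Let $\kappa$ be the product of the $c_q$ over the outer nodes. For a component $E$ of $Z$, put
\[
a_E=N-\kappa\sum_{\nu\text{ between $o$ and $E$}}c_\nu ,
\]
where $N$ is a multiple of $\kappa$ so large that all $a_E$ are positive. Given constants $\lambda_q\in k^*$, define $\Spec R\to S$ by
\[
t_q=\lambda_q\,t^{a_E/c_q}\quad\text{for each outer node $q\in E$},\qquad t_\nu=t^\kappa\quad\text{for all other nodes of $\cC$.}
\]
The pullback $\cC_R$ of $\cC_S$ has smooth generic fiber. Let $\sigma$ be $t^N$ times the canonical rational section of $\cO(D)$ on $\cC_R$. The local equations above give local frames of $\cO(D)$ on $\cC_S$. In these frames,
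\begin{equation}\label{eq:sigma}
\sigma=\begin{cases}
t^{a_E}z^{c}&\text{at a point of $E\subset Z$ that is not a node,}\\
t^{a_E}w^{-c_\nu}=t^{a_{E'}}y^{c_\nu}&\text{at an inner node $\nu$, with $E$ near and $E'$ far,}\\
t^{a_E}w^{-c_q}=\lambda_q^{-c_q}y^{c_q}&\text{at an outer node $q\in E$,}\\
\lambda_q^{-c_q}&\text{on $B_q\setminus q$.}
\end{cases}
\end{equation}
Here $z^c$ is a local equation of $c_o\,o+\sum c_p\,p$. In the second line, one of the two expressions has no negative exponent. Thus $\sigma$ is regular along $\cU$, and it vanishes on $Z$. Since $w$ and $y$ divide powers of $t$, it has the required divisor once $t$ is inverted.

\smallskip
\emph{Step 3: the constants.} On $B_q$, both $s$ and $\sigma$ have divisor $c_qq$, so $s=u_q\sigma$ for a unit $u_q$ on $B_q$. Neither the isomorphism \eqref{eq:D} nor the frames on the closed fiber depend on the constants $\lambda$. By \eqref{eq:sigma}, the value $u_q(q)$ is therefore a fixed non-zero multiple of $\lambda_q^{c_q}$. Choose $\lambda_q$ so that $u_q(q)=1$.

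The units $u_q$ and the constant $1$ on $Z$ now glue to a unit $u$ on $\cU$, and $s=u\sigma$ on $\cU$. After we rescale \eqref{eq:D} by this unit, the restrictions of $(\cO(D),\sigma)$ to the $\cU_l$ extend $(L,s)$.
\end{proof}

\section{Smoothing twisted stable maps}\label{sec:glue}

We next turn local smoothings into a deformation of $f$. The curves $\cC_R$ chosen at different clusters need not be related.

\begin{proposition}\label{prop:glue}
Suppose that local smoothings are given at some of the singular clusters of $f$. Then $f$ is the closed fiber of a family $f_R$ of twisted stable maps over $R$ such that, compatibly modulo all powers of $t$,
\begin{enumerate}
\item near each chosen cluster, the marked curve and the pullback of $\cO(\bx)$ with its section are the given $(\cU_l,L_l,s_l)$, and
\item away from the chosen clusters, the family is constant.
\end{enumerate}
\end{proposition}

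\begin{proof}
Consider one chosen cluster $Z$. A map to $[\bA^1/\mu_\rho]$ consists of a line bundle, a section of it, and a trivialization of its $\rho$-th power. The function $\xi$ trivializes $\cO(\rho\bx)$ on $\cV$, so $\cO(\bx)$ defines a map
\[
\phi\colon\cV\longrightarrow[\bA^1/\mu_\rho].
\]
This map is \'etale. Indeed, in a chart at $\bx$ it is given by a $\rho$-th root of $\xi$, which is a local parameter, and elsewhere it is $\xi\circ\tau$.

Let $U\subset C$ be the coarse space of $\cU$. Cohomology with supports on a curve vanishes in degree $2$, so $H^1(\cU,\cO)=H^1(U,\cO)$ is a quotient of $H^1(C,\cO)=0$. The exact sequences
\[
0\longrightarrow\cO_\cU\longrightarrow L_{l+1}^{\rho}\longrightarrow L_l^{\rho}\longrightarrow0
\]
then show that the trivialization of $L^\rho|_\cU$ lifts successively to all $L_l^\rho$. Hence the $(L_l,s_l)$ define compatible maps $\cU_l\to[\bA^1/\mu_\rho]$ extending $\phi\circ f$. By (F4), they lift to compatible maps $f_l\colon\cU_l\to\cV$ extending $f$.

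Put $W=\cU\setminus Z$, and let $W_l\subset\cU_l$ be the corresponding open subscheme. Since $f\colon W\to\cX$ is \'etale, (F4) gives a unique lift $W_l\to W$ of $f_l$ extending the identity. The induced map $W_l\to W\times\Spec R_l$ is a map of flat $R_l$-schemes that reduces to the identity. It is therefore an isomorphism, and it commutes with the maps to $\cX$.

Let $\cC^\circ$ be the complement in $\cC$ of all chosen clusters. For each of them, glue $f_l\colon\cU_l\to\cX$ to the constant family $\cC^\circ\times\Spec R_l\to\cX$ along this isomorphism. We obtain a flat deformation of $f$ whose source has the local form of a marked twisted curve at every point. Properness, representability and stability are inherited from the closed fiber. These deformations are compatible as $l$ varies, and (F1) gives $f_R$.
\end{proof}

\section{Proofs of the main theorems}

The source of $f_R$ is proper over $R$, so each of its points specializes to the closed fiber. As completion is faithfully flat, an equality of divisors on the generic fiber may be checked in the completed local rings at closed points, with $t$ inverted. The same holds for smoothness of the generic fiber. Proposition~\ref{prop:glue} describes all of these rings.

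\begin{proof}[Proof of Theorem~\ref{thm:main}]
One inclusion is in Proposition~\ref{prop:nec}. For the other, let $f\in\cK_\Gamma(\cX)$. By \eqref{star}, a cluster over $x_j$ is either a marking $p_{ji}$ with ramification index $d_{ji}$, or a tree on which \eqref{ineq} is an equality. Apply Proposition~\ref{prop:local} to all these trees, for all $j$ at once. On each of them $c_o=0$, and $c_p=0$ for the free markings. Let $f_R$ be the family given by Proposition~\ref{prop:glue}.

With $t$ inverted, $f_R^*\bx_j$ equals $\sum_i m_{p_{ji}}d_{ji}\,p_{ji}$ in every completed local ring. On the trees over $x_j$ this is Proposition~\ref{prop:local}. At the other points over $x_j$ it holds because the family is constant there, and at all remaining points both divisors are empty. So the equality holds on the generic fiber. On coarse spaces it reads $h_\eta^*x_j=\sum_id_{ji}p_{ji}$. Thus $f_\eta\in\cN_\Gamma(\cX)$.
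\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Necessity is in Proposition~\ref{prop:nec}. Conversely, assume \eqref{ineq}. Proposition~\ref{prop:local} gives a local smoothing at every contracted tree.

Any other singular cluster is a single node, and it lies over none of the $x_j$. For such a cluster, take any smoothing $\cC_R$ from (F2). The coarse space of $\cU$ is affine, since it is a curve with no complete component. By (F3), $H^2(\cU,\cO)=H^1(\cU,L)=0$. So $L$ and $s$ extend successively to all $\cU_l$, which gives a local smoothing.

Apply Proposition~\ref{prop:glue} to all singular clusters. As in the previous proof, $f_\eta\in\cN_\Gamma(\cX)$. Every node now has a completed local equation $wy=\delta$ with $0\ne\delta\in R$. Hence the generic fiber is smooth, and $f_\eta\in\cM_\Gamma(\cX)$.

Finally, suppose that the free markings have weight $0$. Then the left side of \eqref{ineq} equals $e(Z)$ over the $x_j$ and vanishes elsewhere.
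\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wpl}]
Take $\cX=\cP(a,b)$, $r=1$ and $n_0=0$ in Theorem~\ref{thm:smooth}.
\end{proof}

\end{document}
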